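\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\wpn}{\chi_c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}

\title{Typical structure of $H$-free graphs. Extremal exotic examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$H$-free} if none of its induced subgraphs is a copy of $H$. Reed and Scott conjectured that almost every $H$-free graph has a vertex partition of a certain kind which certifies that it is $H$-free. Norin and Yuditsky found counterexamples, in which the partition exists once a bounded number of vertices is deleted. Reed proved that deleting $O(n^{1-\eps})$ of the $n$ vertices always suffices, for some $\eps=\eps(H)>0$, and asked whether this bound can be improved.

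We show that in general it cannot: for every $\eps>0$ there are infinitely many graphs $H$ for which more than $n^{1-\eps}$ vertices must be deleted from almost every $H$-free graph. We also construct $1$-critical counterexamples, as anticipated by Norin and Yuditsky.

In the opposite direction, we prove that for every $H$ almost every $H$-free graph has a clique or a stable set of size $n^c$, where $c>0$ does not depend on $H$. This strengthens a theorem of Loebl et al.
\end{abstract}

\section{Introduction}

A family of graphs is \emph{hereditary} if it contains every graph isomorphic to an induced subgraph of one of its members. The basic example is the family $\Forb(H)$ of \emph{$H$-free} graphs, that is, graphs with no induced copy of $H$. We write $\mc{F}^n$ for the set of members of a family $\mc{F}$ with vertex set $[n]$. \emph{Almost every} graph in $\mc{F}$ has a property if the proportion of graphs in $\mc{F}^n$ which have it tends to one.

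Almost every triangle-free graph is bipartite, by a theorem of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, and almost every $C_4$-free graph is the union of a clique and a stable set, by a theorem of Pr\"omel and Steger~\cite{PS}. In both cases a partition of the vertex set explains why $H$ is absent, regardless of the edges between the parts. We describe such explanations in the language of~\cite{NY2}.

Let $\mc{H}(s,t)$ consist of the graphs which can be partitioned into $s$ stable sets and $t$ cliques. (Parts of partitions may be empty.) The \emph{witnessing partition number} $\wpn(H)$ is the maximum of $s+t$ subject to $H\notin\mc{H}(s,t)$. A \emph{pattern} is a sequence $\mf{F}=(\mc{F}_1,\ldots,\mc{F}_l)$ of hereditary families, and an \emph{$\mf{F}$-partition} of $G$ is a partition $(X_1,\ldots,X_l)$ of $V(G)$ with $G[X_i]\in\mc{F}_i$ for all $i$. We call $\mf{F}$ a \emph{clean $H$-free profile} for $G$ if
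\begin{itemize}
\item $l=\wpn(H)$, and each $\mc{F}_i$ contains all complete graphs or all edgeless graphs,
\item $G$ has an $\mf{F}$-partition, and $H$ has none.\footnote{In~\cite{NY2} each $\mc{F}_i$ is also required to be defined by excluding subgraphs of $H$. This can be arranged by enlarging $\mc{F}_i$, so the same graphs have a clean profile under both definitions.}
\end{itemize}

\begin{conj}[Reed and Scott, see~\cite{NY2,Reed}]\label{c:RS}
Whatever the graph $H$, a clean $H$-free profile exists for almost every $H$-free graph.
\end{conj}

The conjecture is true for cycles (see~\cite{Reed}) and for trees~\cite{RY}, but Norin and Yuditsky~\cite{NY2} disproved it for infinitely many $H$. In their examples it fails narrowly: a typical $H$-free graph acquires a clean profile when $\wpn(H)$ suitable vertices are deleted. Reed showed that a sublinear number of deletions is always enough.

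\begin{thm}[Reed~\cite{Reed}]\label{t:Reed}
For every graph $H$ there is $\eps>0$ such that almost every $G\in\Forb^n(H)$ has a set $Z$ of $O(n^{1-\eps})$ vertices for which $G\setminus Z$ has a clean $H$-free profile.
\end{thm}

Reed~\cite[Section 1]{Reed} asked whether the bound on $|Z|$ can be improved, in general or for particular $H$. To our knowledge, no example requiring an unbounded set $Z$ was known. Our main result shows that, as a statement about all graphs $H$, Theorem~\ref{t:Reed} is best possible.

\begin{thm}\label{t:main}
For every $\eps>0$ there are infinitely many graphs $H$ with the following property. For all sufficiently large $n$, the graphs which can be given a clean $H$-free profile by deleting at most $n^{1-\eps}$ vertices and changing the adjacency of at most $n^{2-\eps}$ pairs form at most a $2^{-n^{2-\eps}}$ fraction of $\Forb^n(H)$.
\end{thm}

The idea of the proof is as follows. We choose $H$ so that two parts of an $H$-free graph may each consist of a sparse graph and a clique, provided that the two cliques are complete to each other. A profile cannot express this proviso, and so it allows only one large clique. There are many ways to attach a vertex of a small clique to the sparse graph, and fewer as the clique grows. We tune the exponents so that the most profitable clique has size $n^{1-O(\eps)}$, yet is small enough that the gain from a second clique exceeds the cost of fixing all edges between the two.

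\vskip 10pt
Our second result concerns how simple a counterexample can be. A graph $J$ is \emph{reduced} for $H$ if, for some $s,t$ with $s+t=\wpn(H)-1$, there is no partition of $H$ into $s$ stable sets, $t$ cliques and a copy of an induced subgraph of $J$. The graph $H$ is \emph{$0$-critical} if all sufficiently large reduced graphs are complete or edgeless, and \emph{$1$-critical} if they are all induced subgraphs of stars or of complements of stars. Conjecture~\ref{c:RS} holds for $0$-critical graphs by a theorem of Balogh and Butterfield~\cite{BB}. The counterexamples in~\cite{NY2} are $2$-critical, which is the next level of this hierarchy, and Norin and Yuditsky suspected that $1$-critical ones exist. We confirm this.

\begin{thm}\label{t:critical}
There are infinitely many $1$-critical graphs $H$ for which only an $O(1/n)$ fraction of the graphs in $\Forb^n(H)$ have a clean $H$-free profile.
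\end{thm}

Finally, we consider the maximum size $h(G)$ of a \emph{homogeneous set} in $G$, that is, a clique or a stable set. Loebl et al.~\cite{LRSTT} proved an asymptotic form of the Erd\H{o}s--Hajnal conjecture: almost every $G\in\Forb^n(H)$ satisfies $h(G)\geq n^{\eps(H)}$, where $\eps(H)>0$. Kang et al.~\cite{KMRS} obtained a linear bound for almost all $H$, while a second family of examples in~\cite{NY2} typically has $h(G)=O(n/\log n)$. In view of Theorem~\ref{t:main} one might expect these examples to be improvable to $h(G)\leq n^{\eps}$ for every $\eps>0$. This turns out to be impossible.

\begin{thm}\label{t:EH}
There is an absolute constant $c>0$ such that, for every graph $H$ with at least two vertices, almost every $G\in\Forb^n(H)$ satisfies $h(G)\geq n^c$.
\end{thm}

No such constant works for \emph{all} $H$-free graphs, as the usual lower bounds on Ramsey numbers show. We do not know the best value of $c$.

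Section~\ref{s:tools} lists the results that we use. In Section~\ref{s:examples} we state a general existence theorem for graphs with prescribed partitions and deduce Theorems~\ref{t:main} and~\ref{t:critical} from it. The existence theorem is proved in Section~\ref{s:construction}, and Theorem~\ref{t:EH} in Section~\ref{s:EH}.

\section{Tools}\label{s:tools}

The \emph{trace} of a vertex on a set $U$ is its set of neighbors in $U$. A set $U\subseteq V(G)$ is \emph{shattered} if each of its subsets is the trace of a vertex outside $U$. The \emph{dimension} of $G$ is the maximum size of a shattered set. We apply terms defined for graphs to vertex sets through the subgraphs they induce. Logarithms are binary.

\begin{thm}[Alon, Balogh, Bollob\'as and Morris~{\cite[Theorems 1 and 2]{ABBM}}]\label{t:ABBM}
\mbox{}
\begin{itemize}
\item[(i)] For fixed $d$, there are $2^{o(n^2)}$ graphs on $[n]$ of dimension less than $d$.
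\item[(ii)] For every $H$ with $\wpn(H)=l\geq 1$ there are $d$ and $\eps>0$ such that almost every $G\in\Forb^n(H)$ has a partition $(X_0,X_1,\ldots,X_l)$ in which $|X_0|\leq n^{1-\eps}$ and $X_1,\ldots,X_l$ have dimension less than $d$.
\end{itemize}
\end{thm}

We use the Sauer--Shelah lemma in the following form: in a graph of dimension less than $d$, the vertices outside an $r$-set have at most $\sum_{i<d}\binom ri$ distinct traces on it. We also use the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. For fixed $k$ and $w$, it states that a bipartite graph with sides $A,B$ in which no $k$ vertices of $B$ have $w$ common neighbors has $O(|A|^{1-1/k}|B|+|A|)$ edges, and that an $m$-vertex graph with no $K_{k,w}$ subgraph has $O(m^{2-1/k})$ edges.

For $m\leq l$, let $\mc{D}_m(l)$ be the family of induced subgraphs of graphs which can be partitioned into stable sets $S_1,\ldots,S_l$ and a clique $\{v_1,\ldots,v_m\}$, with $v_i$ complete to $S_i$ for $i\in[m]$. The next lemma is a special case of~\cite[Lemma 2.16]{NY1}, and is needed only for Theorem~\ref{t:critical}.

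\begin{lem}[Norin and Yuditsky]\label{l:speed}
For fixed $l\geq 2$ and $m\leq l$, $|\mc{D}^n_m(l)|=\Theta(n^m|\mc{H}^n(l,0)|)$.
\end{lem}

The remaining results are needed only for Theorem~\ref{t:EH}.

\begin{thm}[Nguyen, Scott and Seymour~\cite{NSS}]\label{t:NSS}
For every $d$ there is $\eps>0$ such that $h(G)\geq|V(G)|^{\eps}$ for every graph $G$ of dimension less than $d$.\footnote{The theorem is stated in~\cite{NSS} for the VC-dimension, which is less than $2d$ for such graphs.}
\end{thm}

\begin{thm}[R\"odl~\cite{Rodl}]\label{t:Rodl}
For every graph $F$ and $\eta>0$ there is $\beta>0$ such that every $F$-free graph $G$ has a set $Y$ of at least $\beta|V(G)|$ vertices for which $G[Y]$ or its complement has maximum degree at most $\eta|Y|$.
\end{thm}

\begin{thm}[Gy\'arf\'as~\cite{Gy}]\label{t:Gy}
The chromatic number of a $P_5$-free graph is bounded by a function of its clique number.
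\end{thm}

\begin{thm}[Erd\H{o}s~\cite{Er}]\label{t:Er}
For all $\beta>0$ and $k$, if $A_1,A_2,A_3$ are sufficiently large finite sets, then every subset of $A_1\times A_2\times A_3$ of density at least $\beta$ contains a product of three $k$-sets.
\end{thm}

\section{Exotic examples}\label{s:examples}

Both families of examples come from the following theorem. Call a graph \emph{plain} if no vertex has two neighbors and two non-neighbors in a homogeneous set which does not contain it. Edgeless graphs and stars are plain.

\begin{thm}\label{t:exist}
For all positive integers $d$ and $j$ there is an integer $R=R(d,j)$ with the following property. Let $F_1,\ldots,F_N$ be graphs, and let $j_1,\ldots,j_N\in[j]$. Then for infinitely many $l$ there are a graph $H$ and sets $Z_i\subseteq V(H)$ with $H[Z_i]\cong F_i$ such that
\begin{description}
\item[(H1)] $H\setminus Z_i\in\mc{H}(s,t)$ for all $i\in[N]$ and all $s,t\geq0$ with $s+t=l-j_i$,
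\end{description}
and, for every partition of $V(H)$ into $l$ parts of dimension less than $d$,
\begin{description}
\item[(H2)] if all but at most two parts are plain, then for some $i$ there are $j_i$ parts which cover all but at most $R$ vertices of $Z_i$;
\item[(H3)] if all parts are plain, then for some $i$ there are either $j_i$ parts which cover $Z_i$, or $j_i-1$ parts which cover all but at most $R$ vertices of $Z_i$.
\end{description}
\end{thm}

It is essential that $R$ does not depend on the graphs $F_i$, as we choose these after $R$. We call $j_i$ the \emph{weight} of $F_i$. Property (H1) immediately restricts clean profiles.

\begin{obs}\label{o:clean}
Suppose that $H$ satisfies (H1), $\wpn(H)=l$, and $(\mc{F}_1,\ldots,\mc{F}_l)$ is a clean $H$-free profile for some graph. Then $F_i$ has no $(\mc{F}_{m_1},\ldots,\mc{F}_{m_{j_i}})$-partition with $m_1,\ldots,m_{j_i}$ distinct.
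\end{obs}

\subsection{Counterexamples with a nearly linear exceptional set}

Fix an integer $k\geq2$, and put
$$w=4k(k+2),\qquad \delta=\frac1w,\qquad \theta=1-\frac1{k+2}.$$
Let $\mc{B}$ be the family of graphs with no $K_{k+2,w}$ subgraph, induced or not. A \emph{splitting} of a graph $G$ is a partition $(A,B)$ of $V(G)$ such that
\begin{itemize}
\item $A$ is a clique and $G[B]\in\mc{B}$,
\item no $k$ vertices of $B$ have $w$ common neighbors in $A$.
\end{itemize}
In a splitting, any $k+2$ vertices of $B$ have fewer than $2w$ common neighbors in $G$, and every clique in $B$ has fewer than $2w$ vertices. Let $\mc{T}$ be the hereditary family of graphs which have a splitting. An \emph{obstruction} is a graph outside $\mc{T}$ all of whose proper induced subgraphs are in $\mc{T}$.

The second half of the next lemma uses a search tree argument of a kind familiar from the study of sparse--dense partitions, cf.~\cite{FHKM}.

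\begin{lem}\label{l:finite}
Every graph in $\mc{T}$ has dimension less than $4w$. Moreover, there is $m_0$ such that every obstruction has at most $m_0$ vertices.
\end{lem}

\begin{proof}
Let $(A,B)$ be a splitting, and suppose that a set $U$ of size $4w$ is shattered. Any $k+2$ vertices of $U$ have at least $2^{4w-k-2}\geq2w$ common neighbors, so $|U\cap B|\leq k+1$. Choose $w+1$ vertices in $U\cap A$. At least $2^{3w-1}\geq k$ vertices outside $U$ are adjacent to the first $w$ of them and not to the last. These vertices lie in $B$, a contradiction.

Now let $G$ be an obstruction. Choose a splitting $(A_v,B_v)$ of $G\setminus v$ for every vertex $v$, and fix a vertex $u$. Since $A_u\cap B_v$ and $A_v\cap B_u$ are cliques, $|A_u\triangle A_v|\leq4w+2$. For every $T\subseteq V(G)$, the set $A_u\triangle T$ and its complement do not form a splitting, and this remains so after restriction to some set $W(T)$ of at most $2w$ vertices. Let $\mc{W}$ be the smallest family which contains $\emptyset$, and contains $T\cup\{x\}$ whenever $T\in\mc{W}$, $|T|<4w+2$ and $x\in W(T)$. Its size is bounded in terms of $w$.

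Given $v$, choose $T\in\mc{W}$ maximal subject to $T\subseteq A_u\triangle A_v$. By maximality, $A_u\triangle T$ and $A_v$ have the same intersection with $W(T)$. As $(A_v,B_v)$ is a splitting of $G\setminus v$, we must have $v\in W(T)$. Hence $|V(G)|\leq2w|\mc{W}|$.
\end{proof}

For $l\geq3$, let $\mc{A}(l)$ be the hereditary family of graphs $G$ with a partition
$$(A_1,B_1,A_2,B_2,X_3,\ldots,X_l)$$
such that $(A_i,B_i)$ is a splitting of $G[A_i\cup B_i]$ for $i=1,2$, the set $A_1\cup A_2$ is a clique, and $X_3,\ldots,X_l$ are stable. Let $\mc{A}_0(l)$ consist of the graphs which have such a partition with $A_2=\emptyset$.

\begin{lem}\label{l:sandwich}
There is $C$ such that for infinitely many $l$ some graph $H$ with $\wpn(H)=l$ satisfies the following.
\begin{itemize}
\item[(i)] $\mc{A}(l)\subseteq\Forb(H)$.
\item[(ii)] Every graph with a clean $H$-free profile belongs to $\mc{A}_0(l)$ after the deletion of at most $Cl$ vertices.
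\end{itemize}
\end{lem}

\begin{proof}
Let $R=R(4w,3)$, $q=R+4w$ and $Q=R+4(q+2w)$. We obtain $H$ by applying Theorem~\ref{t:exist} to the following finite list.
\begin{description}
\item[(F1)] With weight $1$: all graphs whose vertex set is the union of $R+1$ disjoint sets, each inducing an obstruction.
\item[(F2)] With weight $2$: the disjoint union of two copies of $K_q$.
\item[(F3)] With weight $3$: all complete joins of three graphs $J_1,J_2,J_3$, each with $2Q$ vertices and a perfect matching, at most one of which contains $K_q$.
\end{description}

Suppose that $H\in\mc{A}(l)$, and apply (H2) to the parts $A_1\cup B_1,A_2\cup B_2,X_3,\ldots,X_l$. Thus some $j_i$ parts cover all but at most $R$ vertices of some $Z_i$. If $j_i=1$, then one part contains an obstruction, although all parts belong to $\mc{T}$. If $j_i=2$, then one of the two copies of $K_q$ is disjoint from the clique $A_1\cup A_2$. It has fewer than $2w$ vertices in each part, so $q<R+4w$, which is false.

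Let $j_i=3$. No part has $q+2w$ vertices in each of two of $J_1,J_2,J_3$. Indeed, one of the two has no $K_q$, and so, in a splitting $(A,B)$ of the part, it would supply $k+2$ vertices of $B$ with $2w$ common neighbors. Hence each part contains fewer than $2Q+2(q+2w)$ vertices of $Z_i$. At least one of the three parts is stable, and contains at most $Q$. Together they cover fewer than $5Q+4(q+2w)=|Z_i|-R$ vertices. This contradiction proves (i).

As $\mc{H}(l,0)\subseteq\mc{A}(l)$, we have $\wpn(H)\geq l$. Each of $\mc{H}(2,0)$, $\mc{H}(1,1)$ and $\mc{H}(0,2)$ has unbounded dimension. It therefore contains an obstruction, and hence a graph from (F1). By (H1), $H\in\mc{H}(s,t)$ whenever $s+t=l+1$. So $\wpn(H)=l$.

For (ii), take the partition of a graph given by a clean profile, and use Observation~\ref{o:clean}. By (F1), no part contains $R+1$ disjoint obstructions, so each part belongs to $\mc{T}$ after we delete at most $Rm_0$ of its vertices. By (F2), at most one part contains $K_q$. Each of the other parts belongs to $\mc{B}$ after we delete fewer than $q$ further vertices. By (F3), at most two parts contain a matching with $Q$ edges. Each of the other parts becomes stable after we delete fewer than $2Q$ further vertices. What remains is in $\mc{A}_0(l)$, so we may take $C=Rm_0+q+2Q$.
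\end{proof}

It remains to show that $\mc{A}(l)$ is much larger than $\mc{A}_0(l)$. Let $g(m)=\log|\mc{B}^m|$. Let $2^{f(a,m)}$ be the number of bipartite graphs on given sides $A$ and $B$, of sizes $a$ and $m$, in which no $k$ vertices of $B$ have $w$ common neighbors. The gain we are after is of smaller order than $g$ itself, so we need to control the increments of $g$.

\begin{lem}\label{l:count}
\mbox{}
\begin{itemize}
\item[(i)] For $1\leq a,m\leq n$ and $n\geq2$ we have $f(a,m)=O(a^{1-1/k}n\log n)$ and $f(a,m)=\Omega(a^{1-1/k}m^{1-\delta})$.
\item[(ii)] The function $g$ is non-decreasing, and $m^{\theta-2\delta}\leq g(m+1)-g(m)\leq m^{\theta+\delta}$ for all sufficiently large $m$.
\end{itemize}
\end{lem}

\begin{proof}
The graphs counted in (i) have $O(a^{1-1/k}n)$ edges, which gives the upper bound. For the lower bound, include each edge independently with probability $\rho=\frac12a^{-1/k}m^{-1/w}$. The expected number of forbidden copies of $K_{k,w}$ is at most $m^ka^w\rho^{kw}=2^{-kw}$. Deleting an edge from each, we find an admissible graph with at least $\rho am/2$ edges. All of its spanning subgraphs are admissible, and (i) follows. The same argument, with $k+2$ in place of $k$, two sides of size $\lfloor m/2\rfloor$, and copies in both orientations forbidden, gives $g(m)=\Omega(m^{1+\theta-\delta})$.

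Adding an isolated vertex shows that $g$ is non-decreasing. Every graph in $\mc{B}^{m+1}$ has a vertex of degree $O(m^\theta)$, so $g(m+1)-g(m)=O(m^\theta\log m)$.

Let $\Delta=\lceil2m^{\theta-2\delta}\rceil$. At most $m^{m\Delta}=2^{o(g(m))}$ graphs on $[m]$ have maximum degree less than $\Delta$. Hence some $v\in[m]$ has degree at least $\Delta$ in at least $|\mc{B}^m|/(2m)$ members of $\mc{B}^m$. In such a graph, transfer an arbitrary set of edges from $v$ to a new vertex $m+1$. The vertices $v$ and $m+1$ are non-adjacent and have no common neighbor, so a copy of $K_{k+2,w}$ would use at most one of them, and would yield a copy in the original graph. The new graph is therefore in $\mc{B}^{m+1}$. It determines both the original graph and the transferred set. Thus $g(m+1)-g(m)\geq\Delta-\log(2m)\geq m^{\theta-2\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\eps<1$. Choose $k$ with $4/(k+2)\leq\eps$, let $H$ and $l$ be as in Lemma~\ref{l:sandwich}, and let $n$ be large.

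Consider a partition of $[n]$ into sets $A_1,B_1,B_2,X_3,\ldots,X_l$ of sizes $a,n_1-a,n_2,n_3,\ldots,n_l$. The logarithm of the number of graphs whose membership in $\mc{A}_0(l)$ is shown by this partition equals
\begin{equation}\label{e:Phi}
\sum_{i<j}n_in_j+f(a,n_1-a)+g(n_1-a)+g(n_2).
\end{equation}
Fix a partition maximizing (\ref{e:Phi}), and let $\Phi$ be the maximum. Then $|\mc{A}_0^n(l)|\leq(l+1)^n2^\Phi$. The last three terms of (\ref{e:Phi}) are $o(n^2)$, so $n_i=(1/l+o(1))n$ for all $i$.

We claim that $a\leq n^\theta$. Otherwise, as $1-\theta/k=\theta-4\delta$, Lemma~\ref{l:count} gives
$$f(a,n_1-a)=O(an^{\theta-4\delta}\log n)\qquad\text{and}\qquad g(n_1)-g(n_1-a)=\Omega(an^{\theta-2\delta}),$$
where the second bound comes from the last $\lfloor a/2\rfloor$ increments. Replacing $a$ by $0$ would then increase (\ref{e:Phi}), which proves the claim.

Now move $b=\lceil n^{(k-1)/(k+2)}\rceil$ vertices from $B_2$ to a new set $A_2$, and count the graphs whose membership in $\mc{A}(l)$ is shown by the new partition. The $ab$ pairs between $A_1$ and $A_2$ are no longer free. Since $b^{-1/k}n=\Theta(n^{\theta+4\delta})$, Lemmas~\ref{l:sandwich}(i) and~\ref{l:count} give
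\begin{align*}
\log|\Forb^n(H)|&\geq\Phi+f(b,n_2-b)-\bigl(g(n_2)-g(n_2-b)\bigr)-ab\\
&\geq\Phi+\Omega(bn^{\theta+3\delta})-bn^{\theta+\delta}-bn^{\theta}\\
&\geq\Phi+\Omega(n^{2-\eps+3\delta}).
\end{align*}
The last step uses $bn^\theta\geq n^{2-4/(k+2)}\geq n^{2-\eps}$.

On the other hand, suppose that a graph on $[n]$ can be given a clean profile as in the theorem. By Lemma~\ref{l:sandwich}(ii), it differs from a member of $\mc{A}_0^n(l)$ in $O(n^{2-\eps})$ pairs, since instead of deleting vertices we can make them isolated and put them in $X_3$. So there are at most $2^{\Phi+O(n^{2-\eps}\log n)}$ such graphs, and the theorem follows.
\end{proof}

\subsection{$1$-critical counterexamples}

Let $\mc{S}^*$ be the family of stars and edgeless graphs. Its members are plain and have dimension less than $2$. They are exactly the graphs with no induced $K_3$, $\bar{P}_3$ or $C_4$.

\begin{proof}[Proof of Theorem~\ref{t:critical}]
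Let $R=R(2,2)$ and $q=R+4$. Apply Theorem~\ref{t:exist} to all $q$-vertex graphs outside $\mc{S}^*$, with weight $1$, and to the complete tripartite graph $K_{2,q,q}$, with weight $2$.

Suppose that $H\in\mc{D}_2(l)$. Then $H$ has a partition into $l$ members of $\mc{S}^*$, at most two of which have an edge, and if two do then their centers are adjacent. Apply (H3). As $q>R$, neither outcome is possible for a graph of weight $1$. A single part contains at most $q+1$ of the $2q+2$ vertices of $K_{2,q,q}$, so it misses more than $R$ of them. Hence two parts cover $K_{2,q,q}$, each taking a class of size $q$ and one vertex of the class of size $2$. The centers of these two parts are non-adjacent, a contradiction.

Thus $\mc{D}_2(l)\subseteq\Forb(H)$, and $\wpn(H)\geq l$. Applying (H1) to $K_q$ and $K_{2,q-2}$ shows that $\wpn(H)=l$. By (H1) again, all $q$-vertex induced subgraphs of a reduced graph lie in $\mc{S}^*$. Therefore every reduced graph with at least $q$ vertices lies in $\mc{S}^*$, and $H$ is $1$-critical.

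Consider the partition of a graph $G$ on $[n]$ given by a clean profile. By Observation~\ref{o:clean}, the parts with more than $q$ vertices belong to $\mc{S}^*$. At most one of them has an edge, because $K_{2,q,q}$ can be partitioned into two copies of $K_{1,q}$. So either $G\in\mc{D}_1(l)$, or some part has at most $q$ vertices. The second case accounts for at most $2^{(1-1/(l-1))n^2/2+O(n)}=o(|\mc{H}^n(l,0)|)$ graphs. Lemma~\ref{l:speed} with $m=1$ and $m=2$ completes the proof.
\end{proof}

\section{Construction}\label{s:construction}

In this section we prove Theorem~\ref{t:exist}. As in~\cite{NY2}, we plant the required partitions and use randomness to exclude all others. The planes $V_1,\ldots,V_p$ below, which provide any desired mixture of cliques and stable sets, are the squares from the construction of $P_3$-jumbles in~\cite{NY2}. The new ingredients are the plane $V_0$, which accommodates any list of weighted graphs, and a bound $R$ that does not depend on the list.

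Let $\gamma=1/(4j)$, choose $r$ with $\sum_{i<d}\binom ri\leq\gamma2^{r-1}$, and put $R=(j+3)r$. Let $p$ be a large prime and $l=p^2+p$. Asymptotic notation refers to $p\to\infty$, with all data of the theorem fixed.

Take disjoint affine planes $V_0,V_1,\ldots,V_p$ of order $p$. For $m\in[p]$, select three parallel classes in $V_m$. Color the lines of the first white and those of the second black. In the third, color $m$ lines black and the rest white. In $V_0$ select $2N$ parallel classes: for every $i\in[N]$, a white class and a black class \emph{of index $i$}. Modify $V_0$ as follows.
\begin{itemize}
\item For every $i$, discard $j_i$ lines from each class of index $i$, and delete their points from $V_0$ and from all other lines.
\item Among the remaining points, greedily choose disjoint sets $Z_i$ with $|Z_i|=|V(F_i)|$, so that no line of a selected class contains two of the chosen points.
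\item For every $i$, remove the points of $Z_i$ from the lines of the two classes of index $i$, but keep them in $V_0$ and in all other lines.
\end{itemize}
From now on, \emph{classes} are the selected classes and \emph{lines} are their members, so modified. Let $V=V_0\cup\ldots\cup V_p$. Then $|V|=lp-O(p)$, every line has between $p-O(1)$ and $p$ points, two lines share at most one point, and every point is on $O(1)$ lines. A class of index $i$ partitions $V_0\setminus Z_i$ into $p-j_i$ lines.

Define a random graph $H$ on $V$ by making white lines stable, making black lines cliques, and placing a copy of $F_i$ on $Z_i$. No pair is specified twice. Call the specified pairs \emph{fixed}, and let every other pair be an edge independently with probability $1/2$.

\begin{lem}\label{l:random}
With probability $1-o(1)$, the following hold for every $X\subseteq V$ of dimension less than $d$ and every line $L$.
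\begin{description}
\item[(X1)] If $|X\cap L|\geq\gamma p$, then $|X\setminus L|<r$.
\item[(X2)] If $X$ is plain and $|X\cap L|\geq2p/3$, then $X\subseteq L$.
\item[(X3)] There is a line $L(X)$ with $|X\setminus L(X)|=o(p)$, uniformly in $X$.
\end{description}
\end{lem}

\begin{proof}
A vertex outside $L$ forms a fixed pair with $O(1)$ points of $L$. By the Chernoff and union bounds, for each constant $u$ the following holds with high probability: for every line $L$ and every $u$-set $U$ disjoint from $L$, each subset of $U$ is the trace of $(2^{-u}+o(1))p$ points of $L$. The case $u=1$ gives (X2). If $X\setminus L$ contains an $r$-set, then by the Sauer--Shelah lemma $X\cap L$ has at most $\gamma2^{r-1}$ traces on it, so $|X\cap L|\leq(\gamma/2+o(1))p$. This gives (X1). The same argument applies to any positive constant in place of $\gamma$, with a suitable constant in place of $r$.

Fix $\eta>0$ and let $x=\lceil\eta p\rceil$. If at most half of the pairs in an $x$-set are fixed, then by Theorem~\ref{t:ABBM}(i) the set has dimension less than $d$ with probability $2^{-\Omega(p^2)}$. There are only $2^{O(p\log p)}$ sets of size $x$. So, with high probability, every set $X$ of dimension less than $d$ with $|X|\geq x$ has a vertex which forms fixed pairs with $\Omega(p)$ other vertices of $X$. Then $|X\cap L|=\Omega(p)$ for some line $L$, and $|X\setminus L|=O(1)$ by the first paragraph. Consequently every $X$ of dimension less than $d$ has at most $\eta p$ points outside some line. Letting $\eta$ tend to zero sufficiently slowly gives (X3).
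\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Fix $H$ satisfying (X1)--(X3). For every $0\leq t\leq p^2$ we can partition $V\setminus V_0$ into $p^2$ lines of which exactly $t$ are black. This is clear for $t=0$. Otherwise write $t=up+m$ with $m\in[p]$ and $0\leq u<p$, and take the third class in $V_m$, the second class in $u$ other planes, and the first class in the rest. Adding one of the two classes of index $i$ yields (H1).

Now consider a partition of $V$ into $l$ parts of dimension less than $d$, all but at most two of them plain. Call a part $X$ \emph{regular} if it has at least $2p/3$ points and lies in a line, and in that case take $L(X)$ to be this line. By (X2) and (X3), any other plain part has at most $2p/3+o(p)$ points, and a part which is not plain has at most $p+o(p)$. As $|V|=lp-O(p)$, only $O(1)$ parts are not regular. Therefore the union $E$ of the sets $X\setminus L(X)$ over all parts $X$ has size $o(p)$.

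Call the lines $L(X)$ \emph{used}. They cover $V\setminus E$. Hence each of $V_1,\ldots,V_p$ contains at least $p$ used lines, and $V_0$ contains at least $p-O(1)$. At most $l$ lines are used, so every plane contains at most $p+O(1)$ of them.

In each plane, pick a class with the largest number of used lines. This number is $\Omega(p)$. If a line $L$ of that class were unused, then covering $L\setminus E$ would require $p-o(p)$ used lines from the other classes of the plane, which is too many. So all lines of the picked classes are used. If the class picked in $V_0$ has index $i$, then these lines form a partition $\mc{L}$ of $V\setminus Z_i$ with $|\mc{L}|=l-j_i$.

For $L\in\mc{L}$, choose a part $X_L$ with $L(X_L)=L$ and, subject to this, with $|X_L\cap L|$ maximum. Call the other $j_i$ parts \emph{spare}. Every point of $L\setminus E$ lies in $X_L$ or in a spare part, and a spare part $X$ with $L(X)\neq L$ contains at most one such point. Thus $|X_L\cap L|\geq(p-o(p))/(j+1)\geq\gamma p$, and (X1) gives $|X_L\cap Z_i|<r$.

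Suppose that $X_L$ is plain and meets $Z_i$. Then $|X_L\cap L|<2p/3$ by (X2), so some spare part $X$ satisfies
\begin{equation}\label{e:spare}
L(X)=L\qquad\text{and}\qquad|X\cap L|\geq\frac{p/3-o(p)}{j}\geq\gamma p.
\end{equation}
It follows that at most $j+2$ of the parts $X_L$ meet $Z_i$. So the spare parts cover all but at most $(j+2)r$ vertices of $Z_i$, which proves (H2).

Finally, suppose that all parts are plain and that the spare parts do not cover $Z_i$. Then some spare part satisfies (\ref{e:spare}) for some $L\in\mc{L}$, and by (X1) it contains fewer than $r$ vertices of $Z_i$. The other $j_i-1$ spare parts cover all but at most $(j+3)r=R$ vertices of $Z_i$, which proves (H3).
\end{proof}

\section{Homogeneous sets}\label{s:EH}

In (H2) we required nearly all parts to be plain. Some such restriction is unavoidable: $H$ has at most $(\wpn(H)+1)^2$ vertices, so parts which can each take two extra vertices can together absorb a whole homogeneous set of $H$. We turn this remark into a proof of Theorem~\ref{t:EH}.

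Call stable sets \emph{$0$-sets} and cliques \emph{$1$-sets}, and fix a positive integer $k$. A graph is \emph{$(\sigma,\tau)$-absorbing} if it has a $\sigma$-set $S$ and a two-element $\tau$-set $U$ disjoint from $S$, such that each subset of $U$ is the trace of at least $k$ vertices of $S$. Such a graph contains an induced copy of every graph on at most $k$ vertices which consists of a $\sigma$-set together with either at most one vertex or a $\tau$-set of size two. A graph is \emph{absorbing} if it is $(0,0)$-absorbing, or $(1,1)$-absorbing, or both $(0,1)$- and $(1,0)$-absorbing.

\begin{lem}\label{l:absorb}
Let $\wpn(H)=l\geq1$ and $k\geq|V(H)|$, and let $G_1,\ldots,G_l$ be absorbing. Then $V(H)$ has a partition $(Y_1,\ldots,Y_l)$ such that each $G_i$ contains an induced copy of $H[Y_i]$.
\end{lem}

\begin{proof}
Choose $(\sigma_i,\tau_i)$ such that $G_i$ is $(\sigma_i,\tau_i)$-absorbing, and such that the number of pairs $(0,1)$ exceeds the number of pairs $(1,0)$ by $e\in\{0,1\}$. Let $s$ of the $\sigma_i$ equal $0$, and let $t=l-s$. Then $s-e$ of the $\tau_i$ equal $0$, and $t+e$ equal $1$.

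Partition $H$ into $s+1$ stable sets and $t$ cliques. If one of the stable sets has at most $l+s-e$ vertices, we obtain the required partition by distributing it among the other $l$ sets. So we may assume that the union $S$ of the stable sets has at least $(s+1)(l+s+1-e)$ vertices. Likewise, we may assume that in a partition into $s$ stable sets and $t+1$ cliques, the union $K$ of the cliques has at least $(t+1)(l+t+1+e)$ vertices. Since $|S\cap K|\leq(s+1)(t+1)$,
$$|V(H)|\geq|S\cup K|\geq l(l+2)+(s+1)(t+1)+(s-t)(s-t-e)>(l+1)^2.$$
This is impossible, as $H$ is a union of $l+1$ stable sets and also of $l+1$ cliques.
\end{proof}

We next show that graphs without large homogeneous sets are absorbing, starting with the case of bounded clique number.

\begin{lem}\label{l:bounded}
Fix $k$ and $\omega$. If $n$ is sufficiently large, then every $n$-vertex graph $G$ with no clique of size $\omega$ and no stable set of size greater than $n^{1/4}$ is $(0,0)$-absorbing.
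\end{lem}

\begin{proof}
Let $D(Y)$ be the maximum degree of $G[Y]$ plus one. By Theorem~\ref{t:Rodl} with small $\eta$, there is a set $Y_0$ of size $\Omega(n)$ with $D(Y_0)\leq|Y_0|/(4k+2)$, because the dense outcome would give a clique of size $\omega$. Choose a non-empty $Y\subseteq Y_0$ maximizing $|Y|^2/D(Y)$, and put $m=|Y|$ and $D=D(Y)$. Then $m^2/D\geq(4k+2)|Y_0|$, so $m\geq(4k+2)D$. A greedy stable set shows that $m/D\leq n^{1/4}$. Hence $m=\Omega(n^{3/4})$ and $D^2/m\geq m/\sqrt n\to\infty$. We work in $G[Y]$ from now on.

We claim that there are $\Omega(mD^4)$ induced copies of $P_5$. By Theorem~\ref{t:Gy}, every $P_5$-free induced subgraph is $\chi$-colorable, for a constant $\chi$. Let $\xi=1/(8\chi)$. By the choice of $Y$, we have $D(W)\geq\xi^2D$ whenever $|W|\geq\xi m$. We apply the algorithm of Kleitman and Winston~\cite{KW} to a stable set $I$. Start with $W=Y$. While $|W|\geq\xi m$, delete from $W$ the first vertex of maximum degree in $G[W]$; if this vertex is in $I$, record it and delete its neighbors too. The recorded set $T$ has at most $m/(\xi^2D)$ vertices and determines the final set $W_T$. Moreover, $T\subseteq I\subseteq T\cup W_T$, $T\cap W_T=\emptyset$ and $|W_T|<\xi m$.

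Let $M$ be a large constant, and let $Z$ contain each vertex of $Y$ independently with probability $\rho=M/D$. Put $\mu=\rho m\geq M$ and $\lambda=1/(\xi^2M)$, so that $|T|\leq\lambda\mu$. The probability that some recorded set $T$ satisfies $T\subseteq Z$ and $|W_T\cap Z|\geq2\xi\mu$ is at most
$$\sum_{i\leq\lambda\mu}\frac{\mu^i}{i!}\,e^{-\xi\mu/3}\leq(e/\lambda)^{\lambda\mu}e^{-\xi\mu/3}\leq\frac14.$$
So with probability at least $1/2$ we have $|Z|\geq3\mu/4$, and all stable sets in $Z$ have size at most $3\xi\mu$. In that event every $P_5$-free subset of $Z$ has size at most $3\mu/8$, and so $Z$ contains at least $3\mu/8$ induced copies of $P_5$. Thus $Y$ contains $\Omega(\mu/\rho^5)=\Omega(mD^4)$ of them, as claimed.

Let there be at least $2\beta mD^4$ induced paths $a_1ua_2va_3$, where $\beta>0$ is a constant. Group them by the pair $(u,v)$. A pair with $z(u,v)$ common neighbors accounts for at most $D^2z(u,v)$ paths, so the pairs with $z(u,v)<\beta D^2/m$ account for at most $\beta mD^4$ in total. Since $\sum z(u,v)\leq mD^2$, some pair with $z(u,v)\geq\beta D^2/m$ accounts for at least $\beta D^2z(u,v)$ paths. For this pair, the triples $(a_1,a_2,a_3)$ have density at least $\beta$ in
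$$\bigl(N(u)\setminus N(v)\bigr)\times\bigl(N(u)\cap N(v)\bigr)\times\bigl(N(v)\setminus N(u)\bigr),$$
and the sizes of all three factors tend to infinity. By Theorem~\ref{t:Er} and Ramsey's theorem, some stable set has exactly $k$ vertices in each factor. As $m\geq(4k+2)D$, we can greedily extend these $3k$ vertices to a stable set with $k$ further vertices, distinct from and non-adjacent to $u$ and $v$.
\end{proof}

The combination of shattering and Ramsey's theorem in the next proof is similar to arguments in~\cite[Section 6]{ABBM}.

\begin{lem}\label{l:ramsey}
There is an absolute constant $c_0>0$ such that, for every $k$ and every $n$ sufficiently large in terms of $k$, every $n$-vertex graph $G$ with $h(G)\leq n^{c_0}$ is absorbing.
\end{lem}

\begin{proof}
Suppose that $G$ is not absorbing. In particular, $G$ is $F$-free for a graph $F$ depending only on $k$. Put $b=n^{c_0}$. By Lemma~\ref{l:bounded} and its complement, every set of at least $b^4$ vertices contains both a clique and a stable set of any prescribed constant size. Call a set \emph{large} if it has at least $b^5$ vertices. Two disjoint sets are \emph{pure} to each other if they are complete or anticomplete.

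\medskip\noindent
(1) \emph{For constant $N$, any disjoint large sets $W_1,\ldots,W_N$ have pairwise pure subsets $R_i\subseteq W_i$, each containing a clique and a stable set of size $k$.}
\smallskip

Let $M=2^Nk$, and apply Theorem~\ref{t:Rodl} to $W_1$ with $\eta=1/(4M^2)$. In the resulting set we can greedily choose $M$ disjoint $M$-sets which are either pairwise anticomplete cliques or pairwise complete stable sets. Let $P$ be their union. Shrink every other $W_i$ by a constant factor so that all its vertices have the same trace on $P$. These traces divide $P$ into at most $2^N$ classes, each pure to all of $W_2,\ldots,W_N$. Let $R_1$ be the largest class. It has at least $kM$ vertices, so it meets $k$ of the $M$-sets and has $k$ vertices in one of them. Repeat with $W_2,\ldots,W_N$, whose sizes remain $\Omega(b^5)$ throughout. This proves (1).

Say that $U$ is \emph{well shattered in $X$} if $U\subseteq X$ and each subset of $U$ is the trace of a large set of vertices of $X\setminus U$.

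\medskip\noindent
(2) \emph{For every $j\geq4$ there is $J(j)\geq j$, independent of $k$, with the following property. If a $\tau$-set of size $J(j)$ is well shattered in $X$, then $G[X]$ is $(1-\tau,\tau)$-absorbing and has a shattered $(1-\tau)$-set of size $j$.}
\smallskip

Let $N=4^j$ and $J(j)=2^N$, and write the given set as $U=\{u_I:I\subseteq[N]\}$. Let $W_i$ consist of the vertices of $X\setminus U$ with trace $\{u_I:i\in I\}$, and apply (1). By Ramsey's theorem, some $j$ of the sets $R_i$ are pairwise anticomplete or pairwise complete. Hence, for some $\sigma$, there is a $\sigma$-set $S$ with $k$ vertices in each of these $j$ sets. The sets $S$ and $U$ show that $G[X]$ is $(\sigma,\tau)$-absorbing and has a shattered $\sigma$-set of size $j$. Since $G$ is not absorbing, $\sigma=1-\tau$. This proves (2).

\medskip\noindent
(3) \emph{Let $\mc{U}$ be a family of $j$-sets of vertices, and let $C\geq1$. If every induced subgraph with at least $b^C$ vertices has a shattered set from $\mc{U}$, then in every set $X$ of at least $b^{(j+1)C+6}$ vertices some member of $\mc{U}$ is well shattered.}
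\smallskip

Otherwise, for every $U\in\mc{U}$ contained in $X$, the vertices of $X\setminus U$ with some particular trace on $U$ form a set $W(U)$ which is not large. Let $m=\lceil b^C\rceil$. The probability that a random $m$-subset of $X$ contains some such $U$ together with a vertex of $W(U)$ is at most $|X|^jb^5(m/|X|)^{j+1}<1$. So some $m$-vertex induced subgraph has no shattered set from $\mc{U}$, a contradiction. This proves (3).

\medskip
Let $j_1=J(4)$ and $j_2=J(j_1)$. By Theorem~\ref{t:NSS} and Ramsey's theorem, there is an absolute constant $C_1$ such that every induced subgraph with at least $b^{C_1}$ vertices has a shattered homogeneous set of size $j_2$. By (3) and (2), there is an absolute constant $C_2$ such that every induced subgraph with at least $b^{C_2}$ vertices has both a shattered clique and a shattered stable set of size $j_1$. Take $c_0=1/((j_1+1)C_2+6)$. By (3), both a clique and a stable set of size $j_1$ are well shattered in $V(G)$. By (2), $G$ is $(0,1)$- and $(1,0)$-absorbing, a contradiction.
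\end{proof}

We finish with a standard counting argument, in the spirit of~\cite{LRSTT,Reed}.

\begin{proof}[Proof of Theorem~\ref{t:EH}]
Graphs with $\wpn(H)\leq1$ have at most four vertices, so the theorem of Loebl et al.~\cite{LRSTT} provides a single exponent for all of them. Let $l=\wpn(H)\geq2$ and $k=|V(H)|$. We show that the exponent $c_0/2$ works for $H$.

A \emph{frame} consists of a partition $(X_0,\ldots,X_l)$ of $[n]$, together with the adjacencies of all pairs which meet $X_0$ or lie inside a part, subject to the conditions of Theorem~\ref{t:ABBM}(ii). Almost every $H$-free graph extends a frame, and there are $2^{o(n^2)}$ frames by Theorem~\ref{t:ABBM}(i). Put $\Lambda=2^{(1-1/l)n^2/2}$. Every frame has at most $\Lambda$ extensions, and $|\Forb^n(H)|=\Omega(\Lambda)$ by the definition of $\wpn(H)$. It therefore suffices to show that a frame in which none of $X_1,\ldots,X_l$ contains a homogeneous set of size at least $n^{c_0/2}$ has at most $2^{-\Omega(n^2)}\Lambda$ extensions that are $H$-free.

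This is clear if $|X_i|<n/(2l)$ for some $i\geq1$, so assume otherwise. By Lemma~\ref{l:ramsey}, every subset of $X_i$ with at least $\sqrt n$ vertices is absorbing, and hence contains an absorbing set of size at most $8k+4$. So for some prime $p=\Omega(n)$ we can choose disjoint absorbing sets $X_{i,x}\subseteq X_i$, for $i\in[l]$ and $x\in\mathbb{F}_p$. Take a uniformly random extension of the frame. By Lemma~\ref{l:absorb}, for each $(x,y)\in\mathbb{F}_p^2$ the set $\bigcup_{i\in[l]}X_{i,x+iy}$ contains an induced copy of $H$ with probability at least $2^{-k^2}$. Two of these unions share at most one set $X_{i,x}$, so the $p^2$ events are independent. The extension is thus $H$-free with probability $2^{-\Omega(n^2)}$, as required.
\end{proof}

\end{document}
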